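\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Correlations of Kardar-Parisi-Zhang Interfaces on Expanding Substrates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove matching upper and lower bounds for the height correlation function of the Kardar-Parisi-Zhang equation on a circle whose perimeter grows as $t^\gamma$, for every $\gamma\ge0$. At angular distance $\theta$ it is of order $t^{1-\gamma/2}$ if $\gamma\le2/3$, and of order $\min\{t^{2/3},|\theta|^{-2/(3\gamma-2)}\}$ if $\gamma>2/3$. This reveals a second critical expansion exponent, $\gamma=4/3$. Between the two thresholds the interface converges to an angular white noise of diverging amplitude, and above $4/3$ its macroscopic fluctuations stay bounded. For ordinary radial growth the white noise has variance of order $t^{1/3}$, so the dynamics does not reduce to radial random deposition, which gives $\ln t$. In contrast, linearly expanding surfaces are macroscopically flat for any noise strength in dimension $d\ge5$, and for weak noise in $d\ge3$.
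\end{abstract}

\maketitle

Cell colonies, flames ignited at a point, and turbulent domains in liquid crystals all have borders that lengthen while they roughen~\cite{barabasi,takeuchi}. A fluctuation created early in such a process is stretched by the later expansion, and it may end up deforming the whole cluster. Whether the noise keeps acting on the macroscopic shape is therefore a basic question of kinetic roughening. It is also a practical one, since the wandering of the center of a cluster affects the exponents that are measured on it~\cite{ferreira}.

Escudero~\cite{escudero} studied this question by a small noise expansion. He concluded that radial equations with dynamic exponent $z>1$, including that of Kardar, Parisi and Zhang (KPZ)~\cite{kpz}, reduce at long times to radial random deposition. The correlation function would then be proportional to $\ln(t)\,\delta(\theta)$ in one dimension, and the noise would be irrelevant in higher dimensions. Krug~\cite{krug} objected that the local roughness still grows as a power of time. For linear equations both statements hold, because the first one describes the height averaged over finite angles; the linear theory was extended to other expansion laws in~\cite{domains}.

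Less is known about the nonlinear equation. On the infinite line, rigorous results include the $t^{1/3}$ Tracy-Widom fluctuations of the droplet~\cite{acq}, the decay of the spatial covariance at fixed time~\cite{gupu}, and central limit theorems for the equation and for its scaling limit~\cite{balan}. On a ring of fixed length $L$, started in equilibrium, the variance is of order $tL^{-1/2}$ once $t\gg L^{3/2}$~\cite{dgk}. Rings of perimeter $t^\gamma$ have been studied numerically~\cite{ctfo,co}. Carrasco and Oliveira~\cite{co} found a transition at $\gamma=2/3$ and a covariance that changes continuously with $\gamma$, and they called for an analytical treatment. A change of variables turns the expansion into a quadratic potential~\cite{blr}, but this does not solve the problem. Here we obtain the correlation function for every $\gamma$, up to constant factors.

Let $a(t)=\omega t^\gamma$ be the linear size of the substrate, with $\omega>0$ and $t\ge t_0>0$, and let $\theta\in\mathbb{R}^d/\mathbb{Z}^d$ be the angular coordinate. In suitable units the equation is
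\begin{equation}
\label{kpz}
\partial_t h=\frac{1}{2a^2}\left(\nabla^2h+|\nabla h|^2\right)+\eta,\qquad h(t_0,\theta)=0 .
\end{equation}
It is understood in the Hopf-Cole sense: $Z=e^h$ solves the It\^o equation $\partial_tZ=\nabla^2Z/(2a^2)+\eta Z$. For $d=1$ we take $\eta=a^{-1/2}\xi$, where $\xi$ is a periodic space-time white noise. When $\gamma=1$, this is the radial KPZ equation of~\cite{escudero} with its coefficients evaluated at the deterministic radius. For $d\ge2$ the noise needs a cutoff at a fixed physical length, and we take
\[
\eta(t,\theta)=\kappa a^{d/2}\int_{\mathbb{R}^d}\varrho\big(a(\theta-\theta')\big)\,\xi(t,\theta')\,d\theta',
\]
with $\varrho$ smooth and compactly supported. The quantities of interest are
\[
C_t(\theta)=\Cov[h(t,0),h(t,\theta)],\qquad h_\varphi(t)=\int\varphi(\theta)h(t,\theta)\,d\theta,\qquad V(t)=\int C_t(\theta)\,d\theta,
\]
where $\varphi$ is continuous. Thus $V$ is the variance of the mean radius. For random deposition, and also for the Edwards-Wilkinson equation, integration over $\theta$ gives $V(t)\propto\int_{t_0}^ta^{-d}ds$. This is the logarithm of~\cite{escudero} when $d=\gamma=1$.

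We prove three statements about Eq.~(\ref{kpz}). The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants that depend only on the parameters of the equation.

(I) {\it Let $d=1$. For all $t\ge2t_0$ and $|\theta|\le1/2$,}
\begin{equation}
\label{main}
C_t(\theta)\asymp
\begin{cases}
t^{1-\gamma/2}, & 0\le\gamma\le2/3,\\
\min\left\{t^{2/3},\,|\theta|^{-2/(3\gamma-2)}\right\}, & \gamma>2/3,
\end{cases}
\end{equation}
{\it and therefore, by integration,}
\begin{equation}
\label{var}
V(t)\asymp
\begin{cases}
t^{1-\gamma/2}, & 0\le\gamma\le2/3,\\
t^{4/3-\gamma}, & 2/3<\gamma<4/3,\\
\ln(t/t_0), & \gamma=4/3,\\
1, & \gamma>4/3 .
\end{cases}
\end{equation}

(II) {\it Let $d=1$ and $2/3<\gamma\le4/3$. Then $V^{-1/2}(h-\E h)$ converges to white noise: for each $\varphi$, the law of $V^{-1/2}(h_\varphi-\E h_\varphi)$ tends to the centered Gaussian of variance $\int\varphi^2$ as $t\to\infty$.}

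(III) {\it Suppose that $d=1$ and $\gamma>4/3$; or that $d\ge2$, $\gamma>3/4+1/d$ and $\kappa$ is arbitrary; or that $d\ge3$, $\gamma>1/2$ and $\kappa$ is small enough. Then there are $C,\alpha>0$ such that, for all $t\ge2t_0$ and $t_0\le s\le t$,}
\begin{equation}
\label{frozen}
\E\big(h_\varphi(t)-\E[h_\varphi(t)\,|\,\text{noise up to time }s]\big)^2\le C\|\varphi\|_\infty^2\,s^{-\alpha}.
\end{equation}
{\it In particular $\Var\,h_\varphi(t)$ stays bounded. For $d=1$ one can take $\alpha=\gamma-4/3$.}

The exponents have a simple interpretation. For $\gamma>2/3$, the noise received around time $s$ creates bumps of height $s^{1/3}$ and angular width $s^{2/3-\gamma}$, and later growth does not erase them. Two points are correlated through the last bumps wide enough to cover both. To turn this into a proof, we cut time into layers and estimate the propagator of one layer. We then show that a block of noise influences only nearby angles, which gives all the upper bounds. The lower bound and the Gaussian limit come last.

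We use the directed polymer representation~\cite{akq,ajrs}. On the covering space $\mathbb{R}^d$, the propagator of $Z$ over a time interval is $p_\tau(x-y)\cZ(x,y)$, where $\tau=\int a^{-2}ds$ and $p_\tau$ is the heat kernel. Here $\cZ(x,y)=\cZ(x,y)[1]$, and $\cZ(x,y)[F]$ is the average of $F(X)$ times the Wick exponential of $\int\eta(s,X(s))ds$ over Brownian bridges $X$ from $x$ to $y$, run with the clock $\tau$. For white noise this is an $L^2$ limit of mollified expressions. It defines a positive random measure on continuous paths, which is Markovian once normalized. The weight of a set of paths depends only on the noise in the region where they stay. Since $\xi$ is white in time, its law is invariant under a {\it shear}, that is, a spatial translation that is an affine function of $\tau$. A shear shifts the two endpoints by arbitrary amounts.

The letters $c,C$ denote positive constants, and $\|\cdot\|_p$ is the $L^p$ norm over the noise. We call a random variable $A\ge1$ {\it tame} if each of its moments is bounded uniformly in $t$ and in the layers, positions and measures on which it depends. The letter $A$ always denotes a tame variable, which may change from line to line. Products, powers and geometrically weighted sums of tame variables are tame. If $A_i$, $i\in\mathbb{Z}^N$, are tame, so is $\sup_iA_i/(1+|i|)$, as one sees by bounding a high power of the supremum by a sum. We call this the union bound.

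The layers are the intervals $[t_{k-1},t_k]$, $1\le k\le n$, with $t_n=t$. Their durations, height scales and angular scales are
\[
u_k=t_k-t_{k-1},\qquad\sigma_k=u_k^\beta,\qquad w_k=(\sigma_k\tau_k)^{1/2},\qquad\text{where }\tau_k=\int_{t_{k-1}}^{t_k}a^{-2}ds .
\]
We take $\beta=1/3$ if $d=1$. In the other two cases of (III) we take $\beta$ slightly above $1/2$ and slightly above $0$, respectively. Fix a small $\delta>0$. In the {\it fast} case, $\gamma>(1+\beta)/2$, let $t_k=t_0q^k$ with $(1+\delta)^{1/2}\le q\le1+\delta$. Then
\begin{equation}
\label{scales}
\sigma_k\asymp t_k^\beta,\qquad w_k\asymp t_k^{(1+\beta)/2-\gamma},
\end{equation}
and these sequences are geometric, the first increasing and the second decreasing. In the {\it slow} case, $d=1$ and $\gamma\le2/3$, we give all layers the same value of $\int a^{-3/2}ds$, between $\delta/2$ and $\delta$. Then
\begin{equation}
\label{slow}
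w_k\asymp1,\qquad\sum_k\sigma_k^2\asymp\int_{t_0}^ta^{-1/2}ds\asymp t^{1-\gamma/2}.
\end{equation}
In both cases, for small $\delta$, we have $n\ge2$, $w_k\le1/50$, and $u_k\le C\delta t_{k-1}$ with $C$ independent of $\delta$. Also $a$, $w_k$ and $\sigma_k$ change by at most a factor $2$ per layer. Once $\delta$ is fixed, $\sigma_k\ge\sigma_0>0$ and $|\ln w_k|+|\ln\tau_k|\le C\sigma_k$. Hence constants and powers of $w_k$ and $\tau_k$ can always be absorbed in a factor $e^{\pm\sigma_kA}$.

At time $t_k$ we divide the torus into cubic {\it cells} of side $1/\lceil1/w_k\rceil$, with $w_0=w_1$. Let $\nu$ and $\mu$ be probability measures on a cell $I$ at time $t_{k-1}$ and on a cell $J$ at time $t_k$. Define
\[
K_k(\nu,\mu)[F]=\sum_{i\in\mathbb{Z}^d}\iint p_{\tau_k}(x+i-y)\,\cZ(x+i,y)[F]\,\nu(dx)\mu(dy).
\]
With distances measured on the torus, let $D=\dist(I,J)/w_k$, and let $\Omega_k$ be the maximum of $\dist(X(s),X(t_k))/w_k$ over the layer. Our first goal is to find numbers $m_k$ such that
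\begin{equation}
\label{layer}
K_k(\nu,\mu)\big[e^{c\sigma_k\Omega_k^2}\big]\le e^{m_k+\sigma_kA},\qquad
K_k(\nu,\mu)\ge e^{m_k-\sigma_k(A+CD^2)} .
\end{equation}
By conditioning, these bounds also apply to random measures that are independent of the layer. For $d=1$ we need one more fact. For every $L$ there is an event $\mathcal{E}_k$, determined by the noise of layer $k$ and of probability at least $c_L>0$, on which
\begin{equation}
\label{gain}
K_k(\nu,\mu)\ge e^{m_k+L\sigma_k}\quad\text{for all }\nu,\mu\text{ on the cells that contain }\theta=0 .
\end{equation}

We begin with a dyadic chaining estimate, of the kind used for polymer paths in~\cite{daszhu}. Consider a polymer on the time interval $[0,1]$, built on Brownian bridges of variance parameter $1/\sigma$, with $\sigma$ bounded below. Let $\cZ_T$ be its partition function on a dyadic interval $T$. Suppose there are numbers $m_T$, with $m_T\ge m_{T'}+m_{T''}$ for the two halves of $T$, such that for each $T$ and each unit cube of pairs $(x,y)$
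\begin{equation}
\label{hyp}
\sup|\ln\cZ_T(x,y)-m_T|\le\sigma A .
\end{equation}
Write $m=m_{[0,1]}$ and $\|X\|=\max_s|X(s)|$, and fix $b$. We claim that, simultaneously for all $|x|,|y|\le b$,
\begin{equation}
\label{chain1}
\cZ(x,y)\big[e^{\sigma\|X\|^2/1000}\big]\le e^{m+\sigma A},\qquad
\cZ(x,y)\big[\|X\|\le A\big]\ge\tfrac12\cZ(x,y).
\end{equation}
If the $m_T$ are additive, we claim in addition that
\begin{equation}
\label{chain2}
\cZ(x,y)\big[\|X\|\le b+8\big]\ge e^{m-\sigma A}.
\end{equation}

Indeed, the union bound gives a single tame $A_0$ such that $|\ln\cZ_T-m_T|\le\sigma A_02^{j/4}(1+|x|+|y|)$ for all $x,y$ and all $T$ of generation $j$, that is, of length $2^{-j}$. Let $z$ be the displacement of the path at the middle of $T$ from the mean of its two end values. Given $r\ge1$, call $T$ bad if $|z|>r2^{-j/4}$. For the free bridge, $z$ has density proportional to $e^{-2\sigma2^j|z|^2}$. Given end values of modulus at most $Cr$, the polymer density of $z$ is at most the free one times $\exp[C\sigma A_02^{j/4}(r+|z|)]$. If $r2^{j/4}\ge C'A_0$ with $C'$ large, this factor is below $e^{\sigma2^j|z|^2/2}$ when $T$ is bad. So the conditional polymer probability that $T$ is bad is at most $2^{d/2}e^{-\sigma2^{j/2}r^2/2}$.

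Now fix the path at the multiples of $2^{-j_0}$, with values of modulus at most $b+1$, and suppose $r2^{j_0/4}\ge C'A_0$. Until a bad interval occurs, the later generations add less than $r\sum_j2^{-j/4}<7r$ to the modulus. Summing over the first bad generation, the probability that $\|X\|>b+1+7r$ is at most
\[
2^{d/2}\sum_{j\ge j_0}2^je^{-\sigma2^{j/2}r^2/2}\le\tfrac12e^{-\sigma r^2/4}.
\]
With $j_0=0$, this bounds the probability of $\|X\|>8r$ for all $r\ge CA_0$, which gives Eq.~(\ref{chain1}). For Eq.~(\ref{chain2}) take $r=1$ and the least admissible $j_0$, so that $2^{j_0}\le CA_0^4$. The free bridge stays within $b+1$ with probability at least $c$. In that case the product of the $\cZ_T$ of generation $j_0$ is at least $\exp(m-C\sigma A_02^{5j_0/4})$, and at least half of this weight comes from paths with $\|X\|\le b+8$. This proves the claims.

Let us apply this to the ordinary KPZ equation, with $a\equiv1$ and white noise on the whole line. For an interval of duration $v$, put $H_v=\ln\cZ+v/24$. We use the following published facts, valid for every $p<\infty$.

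(a) For $v\ge2$, $\|H_v(0,0)\|_p\le C_pv^{1/3}$~\cite{cg}. As $v\to\infty$, $(v/2)^{-1/3}H_v(0,0)$ converges to the GUE Tracy-Widom law~\cite{acq}, whose support is unbounded above.

(b) For $v\ge2$ and $|y|\le v^{2/3}$, $\|H_v(0,y)-H_v(0,0)\|_p\le C_p|y|^{1/2}$ (Theorem 1.3 of~\cite{cgh}).

(c) For $v\le2$, the supremum of $|H_v|$ over a unit square has $L^p$ norm at most $C_p$~\cite{ajrs}.

By shear and time reversal, (b) controls the increments of $H_v$ in both variables. Kolmogorov's criterion then bounds the supremum of $|H_v|$ on a square of side $v^{2/3}$ by $C_pv^{1/3}$ in $L^p$. For $u\ge v$ and $p\ge4$, the supremum on a square of side $u^{2/3}$ therefore has norm at most $C_p(u/v)^{4/(3p)}v^{1/3}\le C_pu^{1/3}$. For $v\le2$ the same bound follows from (c). Hence a polymer of duration $u$, with lengths measured in units of $u^{2/3}$, satisfies Eq.~(\ref{hyp}) with $\sigma=u^{1/3}$ and the additive numbers $m_T=-u|T|/24$.

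The same polymer, whose path we call $Y$, can collect an arbitrarily large gain inside a fixed tube. With probability at least $c_L>0$,
\begin{equation}
\label{tube}
\cZ(x,y)\big[\|Y\|\le12u^{2/3}\big]\ge e^{-u/24+L\sigma}\quad\text{for all rational }|x|,|y|\le4u^{2/3}.
\end{equation}
To see this, cut the middle third of the time interval into $M$ pieces of duration $v=u/(3M)$. By (a), (b) and the second bound in Eq.~(\ref{chain1}), there are $p_0,b_0>0$ with the following property for all large $v$. With probability at least $p_0$, for all endpoints in $[0,1]$, the paths of a piece that stay within $b_0v^{2/3}$ of the origin have weight at least $e^{-v/24+v^{1/3}}$. Take $M$ so large that $b_0v^{2/3}\le u^{2/3}$, force all the junctions into $[0,1]$, and use Eq.~(\ref{chain2}) on the first and last thirds. By independence, with probability at least $p_0^M/4$ the left side of Eq.~(\ref{tube}) exceeds
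\[
\exp\big[-u/24+(3^{-1/3}M^{2/3}-C)\sigma-CM\ln u\big],
\]
where $C$ does not depend on $M$. This proves Eq.~(\ref{tube}) for $u$ above a threshold that depends on $L$. Below that threshold, start from Eq.~(\ref{chain2}) and add a large constant $\lambda$ to the noise in the tube. This multiplies the weight by $e^{\lambda u}$, and by the Cameron-Martin formula the probability remains bounded below.

Next we restore the expansion, still on the line, and drop the layer index. In the physical coordinate $Y=aX$ the noise is a standard white noise, and
\[
\int a^2\dot X^2ds=\int\big[\dot Y^2+(\ddot a/a)Y^2\big]ds+\text{boundary terms}.
\]
So, by Girsanov's formula, $Y$ is a standard Brownian bridge reweighted by $e^{-U}$ and normalized, where $U=\frac12\int(\ddot a/a)Y^2ds$. This is the quadratic potential of~\cite{blr}. As $\ddot a/a=\gamma(\gamma-1)/s^2$,
\[
|U|\le C\delta^2\sigma\,\|Y\|^2/u^{4/3},
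\]
with $C$ independent of $\delta$. We fix $\delta$ so that $C\delta^2\le1/2000$. Then the normalization lies between $e^{-C\sigma}$ and $e^{C\sigma}$, and Eq.~(\ref{chain1}) absorbs $e^{-U}$. Note that $aw/u^{2/3}\in[1/2,2]$ throughout the layer. For probability measures $\nu,\mu$ on $|x|\le2\sqrt d\,w$, Eqs.~(\ref{chain1}) and (\ref{chain2}) with $b=4$ and $m=-u/24$ now give
\begin{equation}
\label{local}
\iint\cZ(x,y)\big[e^{c\sigma\|X\|^2/w^2}\big]d\nu\,d\mu\le e^{m+\sigma A},\qquad
\iint\cZ(x,y)\,d\nu\,d\mu\ge e^{m-\sigma A}.
\end{equation}

These bounds survive when the noise is made periodic. The lower bound and Eq.~(\ref{tube}) use only paths with $\|X\|\le24w<1/2$, and in this strip the periodic noise has the same law as the noise on the line. As $|U|\le C\sigma$ on these paths and the propagator is continuous, we also get Eq.~(\ref{gain}). For the upper bound, let $W_{\rm per}$ and $W_{\rm line}$ be the first integral in Eq.~(\ref{local}) for the two noises. Periodization increases the covariance between any two paths. Kahane's inequality~\cite{kahane} states that this increases the mean of any convex function of an integral of Wick exponentials. We apply it with a mollified noise and a truncated integrand, and pass to the limit, obtaining $\E\min(\lambda W_{\rm per},1)\le\E\min(\lambda W_{\rm line},1)$ for $\lambda>0$. With $\lambda=e^{-m-\sigma r}$ this yields
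\[
\Pb(W_{\rm per}\ge e^{m+\sigma r})\le\Pb(W_{\rm line}\ge e^{m+\sigma r/2})+e^{-\sigma r/2}.
\]
Hence Eq.~(\ref{local}) holds for the periodic noise in $d=1$.

For $d\ge2$ we verify Eq.~(\ref{hyp}) directly, with the clock $\tau$ and the length unit $w$. Let $H=\ln\cZ_T(x,y)$ and $m_T=\E H$. By shear $m_T$ does not depend on $x,y$, and by Jensen's inequality it is superadditive. As a function of $\xi$, $H$ has Lipschitz constant at most $Cu^{1/2}$, so Gaussian concentration gives $\|H-m_T\|_p\le C_pu^{1/2}$.

For $d\ge3$ and small $\kappa$ this improves to $\|H-m_T\|_p\le C_p$, by the argument of~\cite{carmona}. Let $O$ be the time integral of the absolute value of the noise covariance between two independent free bridges. From any intermediate time and positions, the mean of the remaining part of $O$ is at most $C\kappa^2\int_0^u[\min(1,s^{-d/2})+a^{-d}]ds\le C\kappa^2$. By Khasminskii's lemma $e^{2O}$ has mean at most $2$, and so do $\cZ_T^2$ and $\cZ_T^2|\nabla_\xi H|^2$. Since $\E\cZ_T=1$, the Paley-Zygmund and Markov inequalities show that $\{\cZ_T\ge1/2,\ |\nabla_\xi H|^2\le128\}$ has probability at least $1/16$. As $H$ is convex in $\xi$, Gaussian isoperimetry around this set gives a Gaussian lower tail for $H$. The upper tail follows from $\E\cZ_T=1$.

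The supremum over the endpoints requires only a crude gradient bound. Write $H=\ln\E_{\rm br}e^{\Phi}$, where $\E_{\rm br}$ averages over the free bridge. A derivative of $H$ in $(x,y)$ is the polymer average of $G=\partial\Phi$, and Jensen's inequality gives $\pm\partial H\le\ln\E_{\rm br}e^{\Phi\pm G}-\E_{\rm br}\Phi$. For each path, $\Phi$ and $G$ are Gaussian, with means and variances bounded by a power of $u$. Markov's inequality thus gives $\|\partial H\|_p\le C_pu^{C}$, with an exponent independent of $p$. On a unit cube of $\mathbb{R}^{2d}$, for $p>2d$,
\[
\sup|f|\le C_p\|f\|_{L^p}^{1-2d/p}\|f\|_{W^{1,p}}^{2d/p}.
\]
Applied to $f=H-m_T$, this shows that the supremum costs only a factor $C_pu^{C/p}$ in $L^p$. For large $p$ this proves Eq.~(\ref{hyp}) with our choices of $\beta$. Equation (\ref{local}) then follows from Eqs.~(\ref{hyp}) and (\ref{chain1}).

In every dimension, Eq.~(\ref{layer}) now follows by summing over the windings $i$. Let $wD_i$ be the Euclidean distance between $I+i$ and $J$, and shear both cells to the origin. In terms of the sheared path, $\Omega\le C(1+D_i)+2\|X\|/w$, while $p_\tau\le\tau^{-d/2}e^{-\sigma D_i^2/2}$. For small $c$, the $i$th term in the first bound of Eq.~(\ref{layer}) is therefore at most $\exp[m+\sigma(A_i-D_i^2/4)]$. Since $D_i\ge c|i|-C$, the union bound controls the sum. For the second bound we keep only the nearest image.

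Let us now put the layers together. Fix $\theta$. For a cell $I$ at time $t_j$, write $\ell(I)=\dist(\theta,I)/w_j$ and $Z_j(I)=\int_IZ(t_j,x)dx$, and let $I_j^*$ be the cell that contains $\theta$. Let $\nu_I$ be the normalized restriction of $Z(t_j,x)dx$ to $I$. If $\lambda_J$ is the uniform probability on $J$, then
\begin{equation}
\label{rec}
Z_j(J)=|J|\sum_IZ_{j-1}(I)K_j(\nu_I,\lambda_J),
\end{equation}
and $\nu_I$ is independent of layer $j$. We claim that, with one tame $A$ for all the cells at time $t_j$,
\begin{equation}
\label{profile}
|\ln Z_j(I)-\ln Z_j(I_j^*)|\le\sigma_jA\,[1+\ell(I)].
\end{equation}
In the slow case the number of cells is bounded, so this is immediate from Eqs.~(\ref{layer}) and (\ref{rec}). In the fast case, by the union bound and since $\theta$ is arbitrary, it suffices to show that $|\ln Z_j(I_j^*)-\sum_{i\le j}m_i|\le\sigma_jA$. The lower bound follows by keeping only the cells $I_i^*$ in Eq.~(\ref{rec}), because $\sum_{i\le j}\sigma_iA_i\le\sigma_jA$. For the upper bound, iterate Eq.~(\ref{rec}) and bound each sum by its largest term times the number of cells. Since $\Omega\ge D$, we get
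\[
\ln Z_j(I_j^*)-\sum_{i\le j}m_i\le\max\sum_{i\le j}\sigma_i\big\{A_i[1+\ell(I_{i-1})+\ell(I_i)]-cD_i^2\big\}.
\]
The maximum is over sequences of cells $I_0,\dots,I_j=I_j^*$, and now $D_i=\dist(I_{i-1},I_i)/w_i$. As the $w_i$ decrease, $\ell(I_{i-1})+\ell(I_i)\le C\sum_{l=i}^j(1+D_l)$. Exchanging the sums, and introducing the tame variables $\bar A_l=\sum_{i\le l}A_i\sigma_i/\sigma_l$, we bound the expression under the maximum by
\[
\sum_{l\le j}\sigma_l\big[C\bar A_l(1+D_l)-cD_l^2\big]\le C\sum_{l\le j}\sigma_l\bar A_l^2\le\sigma_jA .
\]
This proves Eq.~(\ref{profile}). The same estimates show that $h(t,\theta)$ has moments of all orders.

We can now localize the polymer that ends at $(t,\theta)$. Let $Q$ be its normalized path measure. Let $G_k(dy)$ be the propagator from $(t_k,y)$ to $(t,\theta)$, with $G_n=\delta_\theta$, and let $\mu_J$ be its normalized restriction to a cell $J$ of positive mass. The probability that the path lies in $I$ at time $t_{k-1}$ and in $J$ at time $t_k$ is
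\begin{equation}
\label{joint}
Q(I,J)=Z_{k-1}(I)\,K_k(\nu_I,\mu_J)\,G_k(J)/Z(t,\theta).
\end{equation}
In the numerator, only the kernel $K_k$ depends on the noise of layer $k$. We insert Eqs.~(\ref{layer}) and (\ref{profile}), use the union bound over pairs of cells, and note that $\ell(I)\le C[1+\ell(J)+D]$ and $\Omega_k\ge D$. After halving $c$ and maximizing over $D$, we get
\[
\sum_IZ_{k-1}(I)K_k(\nu_I,\mu_J)\big[e^{c\sigma_k\Omega_k^2}\big]\le Z_{k-1}(I_{k-1}^*)\,e^{m_k+\sigma_kA[1+\ell(J)]}.
\]
A single cell $I$ that meets $J$ shows that the same sum, without the exponential weight, is at least $Z_{k-1}(I_{k-1}^*)e^{m_k-\sigma_kA[1+\ell(J)]}$. Therefore, for all $I$ and $J$,
\begin{align}
Q\big[e^{c\sigma_k\Omega_k^2}\,\big|\,J\big]&\le e^{\sigma_kA_k[1+\ell(J)]},\label{step1}\\
Q(I\,|\,J)&\ge e^{-\sigma_kA_k[1+\ell(I)+\ell(J)]^2}.\label{step2}
\end{align}

Let $\Lambda_k$ be the maximum of $\dist(X(s),\theta)/w_k$ over layer $k$. There is a tame $R_k$ such that
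\begin{equation}
\label{loc}
Q(\Lambda_k>r)\le\tfrac12e^{-cr^2}\qquad\text{for all }r\ge R_k .
\end{equation}
In the slow case this is trivial, as $\Lambda_k$ is bounded. In the fast case put $\zeta_j=\dist(X(t_j),\theta)/w_j$. Then $\zeta_n=0$ and $\zeta_{j-1}\le\rho(\zeta_j+\Omega_j)$ for $j\ge2$, with a constant $\rho<1$. Choose $\epsilon>0$ so that $\rho'=\rho(1+\epsilon)<1$, and let $r\ge1$. By Eq.~(\ref{step1}), outside a set of $Q$ probability at most $\sum_{j\ge k}e^{-\sigma_jr^2}\le Ce^{-cr^2}$, we have $c\Omega_j^2\le A_j(1+\zeta_j)+r^2$ for all $j\ge k$. This implies $\Omega_j\le\epsilon\zeta_j+C(A_j+r)$. The recursion is then a contraction, and it gives $\Lambda_k\le\zeta_k+\Omega_k\le C\sum_{j\ge k}(\rho')^{j-k}(A_j+r)$. This proves Eq.~(\ref{loc}).

Localization controls the response of the height to the noise. A {\it block} $B$ of layer $k$ is the product of its time interval with a cell at time $t_k$. Different blocks carry independent parts of $\xi$. We resample the noise in $B$ and mark the resulting quantities with a prime. By Eq.~(\ref{joint}),
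\begin{equation}
\label{ratio}
e^{h'(t,\theta)-h(t,\theta)}=\sum_{I,J}Q(I,J)\,\frac{K_k'(\nu_I,\mu_J)}{K_k(\nu_I,\mu_J)} .
\end{equation}
The pairs with $\ell(I),\ell(J)\le2R_k$ carry at least half of the probability. For them the ratio is at least $e^{-\sigma_kAR_k^2}$, by Eq.~(\ref{layer}). Hence $h-h'\le\sigma_kA$, and the same is true if the whole layer is resampled.

Moreover, let $r=\dist(\theta,B)/w_k-C$, where $C$ accounts for the range of $\varrho$. Paths with $\Lambda_k\le r$ do not feel the change in $B$. So, if $R_k\le r$, Eq.~(\ref{loc}) gives $h-h'\le-\ln(1-\frac12e^{-cr^2})$. The probability that $R_k>r$ decays faster than any power of $r$. We combine these bounds by the Cauchy-Schwarz inequality, and use that $h-h'$ has a symmetric law. Writing $\Delta_BF=F-\E[F\,|\,\text{noise outside }B]$, we obtain, for all $p$ and $N$,
\begin{equation}
\label{infl}
\|\Delta_Bh(t,\theta)\|_p\le C_{p,N}\,\sigma_k\psi_B(\theta),\qquad\psi_B(\theta)=\big[1+\dist(\theta,B)/w_k\big]^{-N}.
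\end{equation}
From now on $N$ is fixed and large.

All the upper bounds follow from Eq.~(\ref{infl}). Integration over $\theta$ gives $\|\Delta_Bh_\varphi\|_p\le C\|\varphi\|_\infty\sigma_kw_k^d$, and layer $k$ has at most $Cw_k^{-d}$ blocks. By the Efron-Stein inequality, the left side of Eq.~(\ref{frozen}) is at most $C\|\varphi\|_\infty^2$ times
\[
\sum_{t_k>s}\sigma_k^2w_k^d\le C\sum_{t_k>s}t_k^{-\alpha},\qquad\alpha=d\gamma-\frac{d(1+\beta)}{2}-2\beta .
\]
With our choices of $\beta$, the exponent $\alpha$ is positive in each of the three cases, and (III) is proved.

For the rest of the argument $d=1$. Reveal the blocks in any fixed order. The martingale increment of a function $F$ at $B$ is a conditional expectation of $\Delta_BF$, and so
\[
|C_t(\theta)|\le\sum_B\|\Delta_Bh(t,0)\|_2\|\Delta_Bh(t,\theta)\|_2\le C\sum_{k\le n}\sigma_k^2\,(1+|\theta|/w_k)^{-N}.
\]
In the slow case, Eq.~(\ref{slow}) gives the upper bound in Eq.~(\ref{main}). In the fast case the sum is at most $C\sigma_n^2\asymp t^{2/3}$. Its terms are also bounded by an increasing geometric sequence while $w_k\ge|\theta|$, and by a decreasing one afterwards. By Eq.~(\ref{scales}), $\sigma_k^2\asymp w_k^{-2/(3\gamma-2)}$, so the sum is at most $C|\theta|^{-2/(3\gamma-2)}$ as well.

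For the lower bound we combine a favorable event with positive association, as has been done for temporal correlations in~\cite{cgh,bgz}. The mean of $Z(t,\theta)$, given the averages of $\xi$ over the boxes of a finite grid, is increasing in these independent variables. Its logarithm converges to $h(t,\theta)$ in $L^2$ as the grid is refined. Harris' inequality, by which increasing functions of independent variables have nonnegative covariance, therefore applies to the heights, to their conditional means given a layer, and to increasing functions of these. For $k<n$ define the stationary field
\[
f_k(\theta)=\E[h(t,\theta)\,|\,\text{noise of layer }k]-\E h(t,\theta).
\]
Resampling the whole layer shows that $\|f_k(\theta)\|_2\le C\sigma_k$. Harris' inequality for the remaining noise gives
\begin{equation}
\label{harris}
C_t(\theta)\ge\Cov[f_k(0),f_k(\theta)].
\end{equation}

We first show that $f_k(0)$ can be large. Resample layer $k$, and use Eq.~(\ref{ratio}) at $\theta=0$ with the two noises exchanged. Keeping one term,
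\[
e^{h(t,0)-h'(t,0)}\ge Q'(I^*_{k-1},I^*_k)\,K_k(\nu,\mu)/K_k'(\nu,\mu),
\]
where $\nu,\mu$ are the measures on these two cells. Equations (\ref{loc}) and (\ref{step2}) for layer $k+1$, followed by Eq.~(\ref{step2}) for layer $k$, give $Q'(I^*_{k-1},I^*_k)\ge e^{-\sigma_kA}$. By Eqs.~(\ref{layer}) and (\ref{gain}), $h-h'\ge\sigma_k(L-A')$ on $\mathcal{E}_k$. Here $A'$ is tame, does not depend on $L$, and is a function of the primed noise only. It is thus independent of the original layer $k$, and so is $h'$. Averaging with that layer fixed, we find
\begin{equation}
\label{large}
\Pb\big[f_k(0)\ge(L-C)\sigma_k\big]\ge c_L\qquad\text{for every }L .
\end{equation}

Next we show that a peak of $f_k$ cannot be narrow. Let $\tau=\int_{t_k}^ta^{-2}ds\ge cw_k^2/\sigma_k$, and let $\cZ$ refer to the interval $[t_k,t]$. By shear, given the noise up to $t_k$, the variable $h(t,\theta)$ has the law of
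\[
\ln\int_{\mathbb{R}}Z(t_k,y)\,p_\tau(\theta-y)\,\cZ(y,0)\,dy .
\]
After adding $\theta^2/(2\tau)$, this is the logarithm of a Laplace transform, hence convex in $\theta$. So $f_k(\theta)+\theta^2/(2\tau)$ is convex. Fix a constant $C_0$ such that $C_0w_1\ge1/2$, and in the slow case $C_0w_k\ge1/2$ for all $k$. For $|\theta|\le C_0w_k$ we have, almost surely,
\[
g:=\tfrac12[f_k(\theta)+f_k(-\theta)]\ge f_k(0)-C_1\sigma_k .
\]
Also, by Chebyshev's inequality, $\Pb(g>C_2\sigma_k)\le1/2$ for some $C_2$. Stationarity and Hoeffding's identity give
\[
\Cov[f_k(0),f_k(\theta)]=\Cov[f_k(0),g]=\iint\Cov\big[\mathbf{1}_{f_k(0)>x},\mathbf{1}_{g>y}\big]dx\,dy ,
\]
and the integrand is nonnegative. Restrict the integral to $y/\sigma_k\in[C_2,C_2+1]$ and $x/\sigma_k\in[C_1+C_2+1,C_1+C_2+2]$. There $f_k(0)>x$ implies $g>y$. The integrand then equals $\Pb[f_k(0)>x]\,\Pb(g\le y)$, which is bounded below by Eq.~(\ref{large}). We conclude that
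\begin{equation}
\label{low}
\Cov[f_k(0),f_k(\theta)]\ge c\sigma_k^2\qquad\text{for }k<n\text{ and }|\theta|\le C_0w_k .
\end{equation}

In the fast case we take the largest such $k$, and Eqs.~(\ref{harris}) and (\ref{low}) give the lower bound in Eq.~(\ref{main}). In the slow case Eq.~(\ref{low}) holds for all $\theta$ and all $k<n$. The projections of the mean radius on different layers are orthogonal, so $V\ge\sum_{k<n}\Var\int f_k\,d\theta\ge ct^{1-\gamma/2}$. Equation (\ref{layer}) for the last layer gives $\|h(t,\theta)-h(t,0)\|_2\le C\sigma_n$, and hence $C_t(\theta)\ge C_t(0)-C\sigma_n^2\ge V-C\sigma_n^2$. On the other hand $C_t(\theta)\ge c\sigma_n^2$, by Eqs.~(\ref{harris}) and (\ref{low}) with $k=n-1$. Together these imply $C_t(\theta)\ge cV$, and (I) is proved.

It remains to prove (II), so let $2/3<\gamma\le4/3$. By (I), $V\to\infty$, while $C_t$ is positive and stays bounded outside any neighborhood of $\theta=0$. Thus $C_t/V\to\delta(\theta)$ and $\Var\,h_\varphi/V\to\int\varphi^2$. For the Gaussian limit we use second order differences, in the spirit of~\cite{chatterjee}. Let $\Gamma_B$ be the martingale increments of $h_\varphi$, and put $S=\sum_k\sigma_k^{4/3}w_k$. By Eq.~(\ref{infl}),
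\[
\sum_B\E\Gamma_B^4\le C\sum_k\sigma_k^4w_k^3\le CS^3 .
\]
The operators $\Delta_B$ commute with conditioning on blocks, so the Efron-Stein and H\"older inequalities give
\[
\Var\sum_B\Gamma_B^2\le C\sum_{B'}\Big(\sum_B\|\Delta_Bh_\varphi\|_4\,\|\Delta_B\Delta_{B'}h_\varphi\|_4\Big)^2 .
\]
The norm of a second difference is at most twice that of either first difference. For $B$ in layer $k$ and $B'$ in layer $l$, we therefore have $\|\Delta_B\Delta_{B'}h(t,\theta)\|_4\le C(\sigma_k\psi_B)^{1/3}(\sigma_l\psi_{B'})^{2/3}$. The sum of $\psi_B^{1/3}$ over one layer is bounded, and $\int\psi_{B'}^{2/3}d\theta\le Cw_l$. So the inner sum is at most $CS\sigma_l^{2/3}w_l$, and $\Var\sum_B\Gamma_B^2\le CS^3$.

Now $S\asymp\sum_kt_k^{10/9-\gamma}$. For $\gamma<10/9$ this gives $S^3/V^2\asymp t^{2/3-\gamma}$. At $\gamma=10/9$, $S$ is logarithmic while $V$ is a positive power of $t$, and for larger $\gamma$, $S$ is bounded. In all cases $S^3/V^2\to0$. Hence $\max_B|\Gamma_B|/\sqrt V\to0$ and $\sum_B\Gamma_B^2/V\to\int\varphi^2$, both in $L^2$. The martingale central limit theorem~\cite{mcleish} now gives (II).

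In conclusion, one-dimensional KPZ growth on an expanding substrate has two critical expansion exponents. At $\gamma=2/3$ distant parts of the interface decorrelate, as seen in the simulations of~\cite{co}. Beyond this value the correlation function has a power law tail, whose exponent $2/(3\gamma-2)$ varies continuously. At $\gamma=1$ this exponent is $2$, in agreement with the tail of the Airy$_2$ covariance~\cite{widom}. The tail is integrable at small angles only for $\gamma>4/3$, and it is at this second threshold, not at the value $\gamma=1$ of the linear theory, that the noise stops acting on the macroscopic shape.

For ordinary radial growth, the delta correlation predicted in~\cite{escudero} is thus correct, but its amplitude is of order $t^{1/3}$ and not $\ln t$, however weak the noise. Taking $\varphi=\cos2\pi\theta$ and $\varphi=\sin2\pi\theta$ in (II), we see that the angular average of the position of the border has Gaussian fluctuations of size $t^{1/6}$. These are asymptotically negligible compared with the width $[C_t(0)-V]^{1/2}\asymp t^{1/3}$. The flatness predicted in higher dimensions does hold for the nonlinear equation, in the sense of Eq.~(\ref{frozen}), if $d\ge5$, and also if $d=3,4$ and the noise is weak. Our argument relies on shear invariance, so it treats tori and not spheres. It leaves open linear expansion in $d=2$, and in $d=3,4$ with strong noise. It does show what would suffice there: the one-layer estimate, Eq.~(\ref{layer}), with any growth exponent $\beta<d/(d+4)$.

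\end{document}
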